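# SIGN AND RANGE OF THE SUPERSYMMETRIC BOX CORRECTIONS TO THE $B_d^0-\bar B_d^0$ MASS DIFFERENCE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Majorana fermions are a known exception to the proof that minimal flavour violation can only increase $\Delta m_{B_d}$. We show that their direct and crossed boxes add up to a sum of squares minus one term that is independent of the fermion masses. This gives a lower bound, with the best possible constant, for any number of fermions and scalars. We apply it to the complete one-loop amplitude of the minimally flavour violating MSSM with only the top Yukawa coupling, keeping all mixings and phases. For TeV-scale couplings the correction is non-negative whenever the gluino is lighter than 1.15 times a mean down-squark mass, and this fails with 1.19 in place of 1.15. A heavier gluino can push the mass difference below its Standard Model value, contrary to the conclusion drawn from numerical scans. The relative decrease is at most $(38\ {\rm GeV}/m)^2$, where $m$ is the lightest left-handed down-squark mass, and an explicit spectrum reaches $(25\ {\rm GeV}/m)^2$. We also give an upper bound, and extend the sign criterion to any $\tan\beta$ at leading power in the superpartner masses.

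## I. INTRODUCTION

The ratio $\Delta m_{B_d}/m_{B_d}\simeq6.3\times10^{-14}$ is measured to better than one per cent [1]. In the Standard Model (SM) it comes from boxes with $W$ bosons and top quarks [2]. The minimal supersymmetric standard model (MSSM) adds boxes with charged Higgs bosons, charginos, gluinos and neutralinos [3].

Couture and König [4] studied the first three with chargino, stop and sbottom mixing, and later added the neutralinos [5]. They compared the contributions at selected parameter values. Their chargino term has the sign opposite to the SM one, whereas it is now established that the two signs agree [6,7].

The sign of the total correction has since become a test of minimal flavour violation (MFV) [8]. Blanke and Buras [7] proved $\Delta m\ge\Delta m^{\rm SM}$ for a wide class of MFV models that generate only the SM operator, and this bound is used to confront such models with data [9]. They identified two exceptions, U(1) gauge bosons and Majorana fermions. For the second they reached no general conclusion.

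Gluinos and neutralinos belong to this second case. Altmannshofer, Buras and Guadagnoli [10] scanned 48 mass scenarios of the MFV MSSM at low $\tan\beta$ and found positive corrections. On this basis the bound is stated in [7] to hold in the MSSM as well. However, the gluino box changes sign when the gluino is about 1.5 times as heavy as the squarks, and the electroweak boxes are then important [11]. A recent dispersive study of one-family four-fermion operators also finds exceptions to its sign rules for real fields [12]. We know of no analytic criterion for the sign of the full MSSM amplitude that allows arbitrary mixing.

In this paper we derive an identity for Majorana boxes which bounds their negative part in general. For the MSSM it yields a nearly optimal sign criterion and a lower bound that depends on a single squark mass. The box formulae themselves are known [3,10,13], and the use of Euclidean integrals to write the GIM factor as a square is taken from [7]. The identity, the resulting bounds and the counterexamples are the new results.

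Section II contains the derivations. In Section III we insert numbers and show how close the bounds are to optimal. Section IV concludes.

## II. BOX CORRECTIONS TO THE $B_d^0$ SYSTEM

Until the end of this section we neglect all Yukawa couplings of the SM except that of the top quark, $y_t$. With $\lambda=V_{td}^*V_{tb}$ the effective Hamiltonian is

$$
{\cal H}=\frac{g^4\lambda^2}{128\pi^2m_W^2}\,(S_0+\Delta S)\,(\bar d_L\gamma_\mu b_L)^2+{\rm h.c.},
\qquad
\frac{\Delta m_{B_d}}{\Delta m_{B_d}^{\rm SM}}=\Bigl|1+\frac{\Delta S}{S_0}\Bigr| ,
\tag{1}
$$

where $S_0\simeq2.3$ is the SM function [2]. We work at one loop with all couplings at a common scale. Throughout, $z$ is the squared Euclidean loop momentum, $\int$ means $\int_0^\infty dz$, and a prime means $d/dz$.

**The general box.** Consider any set of flavour-singlet Weyl fermions $\psi_i$ with Majorana masses $M_i\ge0$. Let $\phi_a$ be complex scalars of mass $m_a>0$ which carry the baryon number of the quarks, with couplings $\Gamma^q_{ia}\phi_a^*\psi_iq_L+{\rm h.c.}$ The indices $i,a$ include colour. Only one colour-singlet operator can be built from the four left-handed quarks, so we may give all of them the same colour.

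MFV implies

$$
\sum_a\frac{\Gamma^{q*}_{ia}\Gamma^{q'}_{ja}}{z+m_a^2}
=h^{(1)}_{ij}\,\delta_{qq'}+h_{ij}\,V^*_{tq}V_{tq'},
\qquad h=h^{(3)}-h^{(1)} .
\tag{2}
$$

Here $h^{(n)}(z)$ is the same sum for the SU(2) partner of the $n$th up-type quark. It is a sum of poles with positive semidefinite residues, so $h$ is Hermitian. Define

$$
u_i=\frac{z}{z+M_i^2},\qquad s_i=\frac{\sqrt z\,M_i}{z+M_i^2},
\qquad\text{so that}\qquad zu_i'=s_i^2=u_i-u_i^2 .
\tag{3}
$$

The direct and crossed boxes give (Appendix A)

$$
\Delta S=\frac{m_W^2}{g^4}\,B,\qquad
B=\int\sum_{ij}\Bigl[\,|h_{ij}|^2u_iu_j-2\,{\rm Re}(h_{ij}^2)\,s_is_j\Bigr].
\tag{4}
$$

For Dirac fermions with a conserved fermion number the second term is absent and $B\ge0$. This is the case treated in [7].

**The identity.** For arbitrary masses and couplings,

$$
\boxed{
\begin{aligned}
B={}&\int\sum_{ij}\Bigl[4({\rm Im}\,h_{ij})^2s_is_j+|h_{ij}|^2(s_i-s_j)^2
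+\tfrac12\bigl|zh'_{ij}+(u_i+u_j)h_{ij}\bigr|^2\Bigr]\\
&-\tfrac12\int z^2\,{\rm Tr}\,h'^2 .
\end{aligned}}
\tag{5}
$$

The proof completes a square and integrates by parts, as in the classical proof of Hardy's inequality [14]. Put $p=u_i+u_j$. Eq. (3) gives $(zp)'=u_i^2+u_j^2+2s_i^2+2s_j^2$. The product $zp|h_{ij}|^2$ vanishes at $z=0$ and at infinity, since $h=O(1/z)$. Therefore

$$
\begin{aligned}
\tfrac12\int\Bigl[|zh'_{ij}+ph_{ij}|^2-|zh'_{ij}|^2\Bigr]
&=\tfrac12\int|h_{ij}|^2\bigl[p^2-(zp)'\bigr]\\
&=\int|h_{ij}|^2\,(u_iu_j-s_i^2-s_j^2).
\end{aligned}
$$

Adding $|h_{ij}|^2(s_i-s_j)^2$ turns the last bracket into $u_iu_j-2s_is_j$. Eq. (5) then follows from ${\rm Re}(h_{ij}^2)=|h_{ij}|^2-2({\rm Im}\,h_{ij})^2$.

The first line of (5) is non-negative, so

$$
\Delta S\ \ge\ -\frac{m_W^2}{2g^4}\int z^2\,{\rm Tr}\,h'^2
\ \ge\ -\frac{\Lambda_1^2+\Lambda_3^2}{6g^4}\,\frac{m_W^2}{m^2}.
\tag{6}
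$$

Here $m$ is the lightest scalar mass and $\Lambda_n=\sum_{ia}|\Gamma_{ia}|^2$ for generation $n$. The second step uses ${\rm Tr}(X-Y)^2\le({\rm Tr}X)^2+({\rm Tr}Y)^2$ for $X,Y\ge0$, and $\int z^2/(z+m^2)^4=1/(3m^2)$.

No fermion mass appears in (6). The constant $1/2$ in the first inequality cannot be lowered. To see this, take one fermion of mass $M$, generation-independent couplings, and scalar masses tending to $M$. Then $h$ becomes proportional to $(z+M^2)^{-2}$, for which every term in the first line of (5) vanishes.

**The MSSM amplitude.** With MFV soft terms the left-handed down squarks have two masses: $m_{\tilde d}$ for the first two generations and $m_{\tilde b}$ for the third. The left-handed up squarks of the first two generations have a common mass $m_{\tilde u}$. The stop mass matrix $M^2_{\tilde t}$ may be any positive Hermitian $2\times2$ matrix. The gaugino masses $M_{\tilde B},M_{\tilde W}$ and the higgsino mass $\mu$ may have any phases relative to $M_{\tilde g}>0$. We write

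$$
\Delta S=\Delta S_{H^+}+\Delta S_{\rm SUSY},\qquad
\Delta S_{\rm SUSY}=\Delta S_{\chi^+}+\Delta S_{\rm neutral}.
$$

The charged Higgs term is non-negative [7] and vanishes for $m_{H^+}\to\infty$.

For the charginos, $h$ is unitarily equivalent to

$$
A=\begin{pmatrix}g^2(G_{LL}-G_u)&-gy_tG_{LR}\\-gy_tG_{RL}&y_t^2G_{RR}\end{pmatrix},
\qquad G=(z+M^2_{\tilde t})^{-1},\quad G_u=\frac1{z+m_{\tilde u}^2}.
\tag{7}
$$

They are Dirac fermions, so $\Delta S_{\chi^+}\ge0$.

For gluinos and neutralinos, $h$ is proportional to

$$
f(z)=\frac1{z+m_{\tilde b}^2}-\frac1{z+m_{\tilde d}^2}.
\tag{8}
$$

Take the external quarks to be red. They couple to green and blue squarks through two Dirac combinations of gluinos, each with $h=g_s^2f$. They couple to red squarks through one Majorana gluino and the four neutralinos $n$, with $h_{ij}=\gamma_i^*\gamma_jf$.

The diagonal colour generators give $|\gamma_{\tilde g}|^2=2g_s^2(\frac14+\frac1{12})=\frac23g_s^2$. Unitarity of the neutralino mixing matrix gives $\sum_n|\gamma_n|^2=2(g^2/4+g'^2/36)$. Writing $\gamma_i^2=\frac23g_s^2w_ie^{i\varphi_i}$ with $w_i\ge0$, we have

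$$
w_{\tilde g}=1,\qquad \sum_nw_n=r\equiv\frac{9g^2+g'^2}{12g_s^2},\qquad w\equiv\sum_iw_i=1+r .
$$

The gluino, neutralino and mixed boxes together are therefore

$$
\Delta S_{\rm neutral}=k\,m_W^2E,\qquad
E=\int f^2\Bigl[\tfrac92u_{\tilde g}^2+U^2-2\Bigl|\sum_iw_ie^{i\varphi_i}s_i\Bigr|^2\Bigr],
\tag{9}
$$

with $k=4g_s^4/(9g^4)$ and $U=\sum_iw_iu_i$.

For $r=0$ the bracket is $(11u_{\tilde g}^2-4s_{\tilde g}^2)/2$, the gluino combination in eq. (6) of [4]. Without gaugino mixing, $g'$ and $y_t$, our expressions reduce to eqs. (5) and (6) of [11].

Applying (5) to the five Majorana fields gives

$$
E\ \ge\ \int\Bigl\{\tfrac92f^2u_{\tilde g}^2
+\tfrac12\sum_{ij}w_iw_j\bigl[zf'+(u_i+u_j)f\bigr]^2-\tfrac12w^2z^2f'^2\Bigr\}.
\tag{10}
$$

Equality holds when the five fields have equal masses and phases.

**The sign.** Define

$$
\bar m^2=\frac{2m_{\tilde b}^2m_{\tilde d}^2}{m_{\tilde b}^2+m_{\tilde d}^2},
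\qquad I(x)=\int\frac{z^2}{(z+1)^4(z+x)^2}.
$$

The function $I$ decreases from $I(1)=1/30$ to zero. For $r\le1/2$ there is therefore a unique $x_r\ge1$ with $I(x_r)=2w^2/135$. For all values of the remaining parameters,

$$
\boxed{\,M_{\tilde g}^2\le x_r\,\bar m^2\quad\Longrightarrow\quad
\Delta S_{\rm SUSY}\ge0\ \ \text{and}\ \ \Delta m_{B_d}\ge\Delta m_{B_d}^{\rm SM}.}
\tag{11}
$$

It suffices to prove $E\ge0$, and we may assume $f\not\equiv0$. Put $\bar u=z/(z+\bar m^2)$. Since $z/(z+m^2)$ is concave in $1/m^2$,

$$
0\le-\frac{zf'}f=\frac z{z+m_{\tilde b}^2}+\frac z{z+m_{\tilde d}^2}\le2\bar u .
\tag{12}
$$

Dropping the double sum in (10), and using (12) and the assumption on $M_{\tilde g}$, we obtain

$$
E\ge\tfrac12\int f^2\Phi,\qquad
\Phi=\frac{9z^2}{(z+x_r\bar m^2)^2}-4w^2\bar u^2 .
$$

The definition of $x_r$ says that $\int\Phi/(z+\bar m^2)^4=0$. Because $x_r\ge1$, the ratio $\Phi/\bar u^2$ is non-decreasing. Hence there is a $z_0$ with $\Phi\le0$ below it and $\Phi\ge0$ above it.

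By (12) the function $R=f^2(z+\bar m^2)^4$ is also non-decreasing. Thus

$$
\int f^2\Phi=\int\frac{[R(z)-R(z_0)]\,\Phi(z)}{(z+\bar m^2)^4}\ge0 ,
$$

which proves (11).

**The largest decrease.** Now let the gluino mass be arbitrary too. If $m\le m_{\tilde b},m_{\tilde d}$, then

$$
\boxed{\,\Delta S_{\rm SUSY}\ge-\frac{k\,c(r)}3\,\frac{m_W^2}{m^2},\qquad
c(r)=(1+r)^2\,\frac{2+13r+2r^2}{13+26r+4r^2}.}
\tag{13}
$$

To prove this, expand the square in (10):

$$
E\ge\int\Bigl\{f^2\Bigl[(w+\tfrac92)u_{\tilde g}^2+w\sum_nw_nu_n^2+U^2\Bigr]+2wUf\,zf'\Bigr\}.
$$

By the Cauchy–Schwarz inequality, the first two terms in the square bracket add up to at least $U^2/D$, where

$$
D=\frac1{w+9/2}+\frac rw .
$$

The integrand is then at least

$$
\Bigl(1+\frac1D\Bigr)(Uf)^2+2w\,(Uf)\,zf'\ \ge\ -\frac{w^2D}{1+D}\,z^2f'^2=-c(r)\,z^2f'^2 .
$$

Finally, $|f'|\le(z+m^2)^{-2}$ gives $\int z^2f'^2\le1/(3m^2)$. Together with $\Delta S_{\chi^+}\ge0$ this proves (13).

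**The largest increase.** Suppose all squarks have mass at least $m$. Let the squared gluino, chargino and neutralino masses be at least $x_gm^2$, $x_cm^2$ and $x_nm^2$. With

$$
F(x,y)=\int\frac{z^2}{(z+1)^2(z+x)(z+y)}
$$

we have

$$
\begin{aligned}
\Delta S_{\rm SUSY}\le\frac{m_W^2}{m^2}\Bigl\{&\Bigl(1+\frac{y_t^4}{g^4}\Bigr)F(x_c,x_c)\\
&+k\Bigl[\tfrac{11}2F(x_g,x_g)+2rF(x_g,x_n)+r^2F(x_n,x_n)\Bigr]\Bigr\}.
\end{aligned}
\tag{14}
$$

The second line follows from (9) by dropping the crossed term and using $|f|\le P\equiv1/(z+m^2)$.

For the first line we need ${\rm Tr}A^2\le(g^4+y_t^4)P^2$. The trace is convex in $(G,G_u)$ on the set $0\le G\le P$, $0\le G_u\le P$. We may therefore take $G/P$ to be a projector and $G_u=0$ or $P$.

- If $G_u=0$, then $0\le A\le P\,{\rm diag}(g^2,y_t^2)$ and the bound follows.
- If $G_u=P$ and $G=0$ or $G=P$, the trace is $g^4P^2$ or $y_t^4P^2$.
- If $G_u=P$ and $G$ has rank one with $G_{RR}=\sigma P$, the trace is $P^2[(g^4+y_t^4)\sigma^2+2g^2y_t^2\sigma(1-\sigma)]$. This is at most $(g^4+y_t^4)\sigma P^2$, with $\sigma\le1$.

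**The bottom Yukawa coupling.** Let $y_b$ now be arbitrary, and keep the leading power in the inverse superpartner masses. This means setting the Higgs expectation values to zero in the superpartner propagators. Let the left-handed squark mass matrix $m_Q^2$ be any positive Hermitian polynomial in $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$ with real coefficients.

No new operator arises from the superpartner boxes. Those containing $d_R$ are forbidden by its chiral symmetry, and those of the form $(\bar d_Lb_R)^2$ by hypercharge. The vertex of $b_L$ with a higgsino and $\tilde b_R$ does not contribute, because $\tilde b_R$ cannot end on $d_L$.

In flavour space write $|t\rangle=\cos\theta\,|b\rangle+\sin\theta\,|e\rangle$, with $|e\rangle$ orthogonal to $|b\rangle$. On the plane of these two vectors $m_Q^2$ is real and symmetric. Call its eigenvalues $m_{\tilde b}^2,m_{\tilde d}^2$ and its mixing angle $\vartheta$. Since $\lambda=\langle d|e\rangle\sin\theta\cos\theta$,

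$$
\bigl[(z+m_Q^2)^{-1}\bigr]_{db}=\kappa\lambda f,\qquad\kappa=\frac{\sin2\vartheta}{\sin2\theta}.
$$

The factor $\kappa$ is real, and equals one if $m_Q^2$ does not involve $Y_d$. Thus $E$ is multiplied by $\kappa^2$, while $A={\rm diag}(g^2\kappa f,\,y_t^2G_{RR})$ remains Hermitian. At this order the statement about $\Delta S_{\rm SUSY}$ in (11) holds for every $\tan\beta$. So does (13), with a factor $\kappa^2$ on its right side.

Sbottom mixing as treated in [4] replaces the first pole in (8) by a convex combination of two poles. Eqs. (13) and (14) use only $|f|\le P$ and $|f'|\le P^2$. They therefore hold for the coefficient of the operator (1) in that treatment too, if both sbottoms have mass at least $m$.

## III. DISCUSSION

As reference values near 1 TeV we take

$$
g_s^2/g^2=2.72,\qquad r=2/7,\qquad S_0=2.3,\qquad m_W=80.4\ {\rm GeV}.
$$

Then $k=3.29$ and $c=2592/5537=0.468$. Where $y_t$ is needed we assume $y_t^2/g^2\le2$, which corresponds to $\tan\beta\gtrsim3$.

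We begin with the sign criterion. Appendix B shows that $x_{2/7}>4/3$. Hence $M_{\tilde g}\le1.15\,\bar m$ guarantees $\Delta m_{B_d}\ge\Delta m_{B_d}^{\rm SM}$.

This is close to optimal. Take unmixed stops and $m_{\tilde d}^2-m_{\tilde b}^2=m_t^2$, so that $\tilde t_L$ and $\tilde u_L$ are degenerate. Take three equal gaugino masses with $M_{\tilde g}^2=x\bar m^2$, and send $\mu$, $m_{\tilde t_R}$ and $m_{H^+}$ to infinity. The chargino and Higgs boxes then vanish, and (10) is an equality. For $\bar m\gg m_t$ it gives

$$
\frac{\bar m^6}{m_t^4}E\ \to\ \tfrac92I(x)-w^2\Bigl[\tfrac1{15}-2(x-1)^2L(x)\Bigr],
\qquad L(x)=\int\frac{z^2}{(z+1)^6(z+x)^2}.
\tag{15}
$$

For $r=2/7$ this is negative at $x=7/5$ (Appendix B). The best possible threshold for $M_{\tilde g}/\bar m$ therefore lies between $\sqrt{4/3}\simeq1.155$ and $\sqrt{7/5}\simeq1.183$. At $x=1$, eq. (15) equals $(9-4w^2)/60$, so the restriction $r\le1/2$ is exactly what is needed for a threshold of at least one.

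A decrease does not require this tuned degeneracy. Take

$$
m_{\tilde b}=m\gg m_W,\qquad m_{\tilde d}=M_{\tilde g}=M_{\tilde W}=M_{\tilde B}=4m,\qquad \kappa=1 .
$$

By Appendix B, $m^2\int f^2u_{\tilde g}^2=0.01068$ and $m^2\int f^2s_{\tilde g}^2=0.04238$. Eq. (9) gives $m^2E=-0.0744$. The charged wino adds $m_W^2\int f^2u_{\tilde g}^2$ to $\Delta S$, and the higgsino adds at most $4m_W^2/m_{\tilde t_R}^2$. At leading power, for any $\mu$ and $y_b$,

$$
\Delta S_{\rm SUSY}\le\frac{m_W^2}{m^2}\Bigl(-0.233+\frac{4m^2}{m_{\tilde t_R}^2}\Bigr).
\tag{16}
$$

This is negative for $m_{\tilde t_R}\ge5m$. With a sufficiently heavy charged Higgs boson, the inequality $\Delta m_{B_d}\ge\Delta m_{B_d}^{\rm SM}$ is therefore false in the MFV MSSM at low $\tan\beta$. This does not conflict with the scans of [10], which cover a finite set of mass scenarios, but it rules out their extension to all spectra.

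The example also allows a light bino. The bino has weight $w_{\tilde B}\simeq0.01$, and each term $u_iu_j-2\cos(\varphi_i-\varphi_j)s_is_j$ lies between $-1/2$ and $1$. Changing $M_{\tilde B}$ thus shifts the bracket in (16) by at most $3k\,w\,w_{\tilde B}<0.13$, which leaves it negative for heavy $\tilde t_R$.

The size of any such violation is limited by (13):

$$
\frac{\Delta m_{B_d}}{\Delta m_{B_d}^{\rm SM}}\ \ge\ 1-\Bigl(\frac{38\ {\rm GeV}}m\Bigr)^2 .
\tag{17}
$$

For heavy $\tilde t_R$ and $H^+$, the example (16) shows that 38 GeV cannot be replaced by 25 GeV. We have not determined the optimal value between the two. By (17), a deficit of even one per cent would require a left-handed down squark below 380 GeV.

For the upper bound, take squarks above 1 TeV and a gluino above 2 TeV, with no restriction on charginos and neutralinos. The braces in (14) are then at most $5+3.43$. Combining this with (13),

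$$
-0.15\%\ \le\ \frac{\Delta S_{\rm SUSY}}{S_0}\ \le\ 2.4\%
\tag{18}
$$

for all mixings and phases. The charged Higgs term is to be added separately.

For $x_g=x_c=x_n=1$ the bound (14) is nearly attained. Give the third-generation squarks, gauginos and higgsinos a common mass $m\gg m_W$, decouple the other squarks, and set $M_{\tilde B}=M_{\tilde W}=-M_{\tilde g}$. The only loss is the crossed term, which is a fraction $(1-r)^2/(w^2+9/2)=8.3\%$ of the second line of (14).

All these statements concern one-loop boxes. They do not include QCD running between widely separated superpartner masses. They also exclude the double Higgs penguins, which can lower $\Delta m_{B_s}$ at large $\tan\beta$ [15]. For $y_b\ne0$, the scalar operators induced by left-right mixing [10] are of higher order in the inverse superpartner masses and are not bounded here. In the limit where only $y_t$ is kept, the results apply unchanged to the $B_s$ system.

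## IV. CONCLUSIONS

The identity (5) bounds the negative contribution of Majorana boxes for any number of fields, independently of the fermion masses and with an optimal constant. It gives a general answer for the Majorana case left open in [7].

In the MFV MSSM the SM value is a lower bound on $\Delta m_{B_d}$ when the gluino is lighter than $1.15\,\bar m$, whatever the charginos, neutralinos and stops do. This threshold is within 3% of the best possible one. For heavier gluinos the bound can fail, but by no more than 0.15% for squarks above 1 TeV. A measured deficit at the per cent level could therefore not be explained by these box diagrams with squarks in that range.

## V. APPENDIX A

We derive (4); compare [10,13]. At zero external momenta the quark fields are constant. After integrating out the scalars and making a Fierz transformation, the interaction is, up to an irrelevant sign,

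$$
\tfrac12\lambda J^\mu\sum_{ij}h_{ij}\,\bar\psi_i\bar\sigma_\mu\psi_j,\qquad J^\mu=\bar d_L\gamma^\mu b_L .
$$

A single Majorana fermion thus moves in the axial field $a^\mu=\frac12\lambda hJ^\mu$. Its Euclidean vacuum energy is

$$
-\frac12\int\frac{d^4\ell}{(2\pi)^4}\,{\rm tr}\ln\bigl(i\gamma\cdot\ell+M+i\gamma\cdot a\,\gamma_5\bigr).
$$

After angular averaging, the term of second order in $a$ is

$$
-\frac12\int\frac{d^4\ell}{(2\pi)^4}\,a_E^2\,\frac{z-2M^2}{(z+M^2)^2}
=\frac{\lambda^2J_\mu J^\mu}{128\pi^2}\int h^2\,(u^2-2s^2).
$$

We have used $a_E^2=-a_\mu a^\mu$ and $d^4\ell/(2\pi)^4\to z\,dz/(16\pi^2)$.

With several fermions, the momentum parts of the propagators contract $\psi$ with $\bar\psi$ and give $h_{ij}h_{ji}u_iu_j$. The mass parts contract $\psi$ with $\psi$ and give $-2h_{ij}^2s_is_j$. Summing over $i,j$ and using $h_{ji}=h_{ij}^*$ gives (4).

## VI. APPENDIX B

With $\xi=1/(z+1)$,

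$$
I(1+\epsilon)=\int_0^1\frac{\xi^2(1-\xi)^2}{(1+\epsilon\xi)^2}\,d\xi,\qquad
L(1+\epsilon)=\int_0^1\frac{\xi^4(1-\xi)^2}{(1+\epsilon\xi)^2}\,d\xi .
$$

For $\epsilon\ge0$ the Taylor polynomials of $(1+\epsilon\xi)^{-2}$ are alternately upper and lower bounds. Hence

$$
0\le I(1+\epsilon)-\Bigl(\frac1{30}-\frac\epsilon{30}+\frac{\epsilon^2}{35}-\frac{\epsilon^3}{42}\Bigr)\le\frac{5\epsilon^4}{252},
\qquad
L(1+\epsilon)\le\frac1{105}-\frac\epsilon{84}+\frac{\epsilon^2}{84}.
$$

For $w=9/7$ we have $2w^2/135=6/245<0.02449$, while $I(4/3)>0.02451$. Thus $x_{2/7}>4/3$.

At $x=7/5$ the same bounds give $I<0.02356$ and $L\le1/150$. The right side of (15) is then less than $0.1061-0.1066<0$.

For the example (16), partial fractions give

$$
m^2\int f^2u_{\tilde g}^2=\int\frac{225\,z^2}{(z+1)^2(z+16)^4}
=\frac{139}{3600}-\frac{34}{3375}\ln16=0.01068,
$$

$$
m^2\int f^2s_{\tilde g}^2=\int\frac{3600\,z}{(z+1)^2(z+16)^4}
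=\frac{304}{3375}\ln16-\frac{1493}{7200}=0.04238 .
$$

The values used in (18) are

$$
F(0,0)=1,\qquad F(4,0)=\frac{4\ln4-3}9=0.2828,\qquad F(4,4)=\frac{15-8\ln4}{27}=0.1448 .
$$
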